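\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\renewcommand{\tilde}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Global rigidity of periodic molecular frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaszanitzky, Kir\'aly and Schulze (2018) characterised the globally rigid generic periodic body-bar frameworks under fixed lattice representations, and named the corresponding problem for periodic molecular frameworks in 3-space as a major goal. We solve this problem for lattices of every rank. Apart from cases with very few vertex orbits, a generic periodic molecular framework is globally rigid if and only if its quotient graph is connected, has full rank, satisfies a strict form of the body-hinge count, and has no separation along which it can be partly reflected. These conditions can be tested in polynomial time. The proof of sufficiency has two parts. First, the count forces every second realisation to keep the orientation of one tetrahedron and to reverse that of another. Secondly, a Galois conjugation carries this property to a special configuration which has no second realisation at all.

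As applications, we characterise the globally rigid generic periodic body-hinge frameworks in 3-space, and we show that generic frameworks of silicate type on 3-edge-connected quotient nets of full rank are globally rigid.
\end{abstract}

\section{Introduction}\label{sec:intro}

A bar-joint framework consists of a graph and a placement of its vertices in space. It is \emph{globally rigid} if its edge lengths determine all distances between its vertices. In the standard model of a molecule, the bond lengths and the angles between bonds at a common atom are fixed. If $G$ is the graph of atoms and bonds, then these data are the edge lengths of the \emph{square} $G^2$, in which two vertices are adjacent when their distance in $G$ is at most two. A realisation of $G^2$ in $\R^3$ is called a \emph{molecular framework}. Each atom forms a rigid body with its neighbours, each bond acts as a hinge, and the hinges of a body pass through one point. Because of this concurrency, theorems on generic hinges do not apply to molecules. For rigidity, the difficulty was overcome by Katoh and Tanigawa \cite{kt}. For global rigidity, Jord\'an, Kir\'aly and Tanigawa settled the case of generic hinges. Here $5H$ is obtained from $H$ by taking five copies of each edge.

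\begin{theorem}[\cite{jkt}]\label{thm:jkt}
A generic body-hinge framework in $\R^3$ with underlying multi-graph $H$ is globally rigid if and only if $5H-e$ contains six edge-disjoint spanning trees for every edge $e$ of $5H$.
\end{theorem}

Connelly, Jord\'an and Whiteley \cite{cjw} conjectured that, for graphs without short cycles, the same count together with the 4-connectivity of $G^2$ characterises global rigidity of finite molecular frameworks.

Crystals lead to periodic frameworks. Under a fixed lattice representation, generic global rigidity has been characterised combinatorially in the plane by Kaszanitzky, Schulze and Tanigawa \cite{kst}, and for body-bar frameworks by Kaszanitzky, Kir\'aly and Schulze \cite{kks}. Dewar, Schulze, Tanigawa and Theran \cite{dstt} gave an algebraic criterion in terms of stress matrices. The paper \cite{kks} ends by asking for a characterisation for periodic body-hinge frameworks, and it describes a characterisation for periodic or symmetric molecular frameworks as a major goal of the area. The recent work \cite{ckst} on symmetric body-bar frameworks records the molecular problem as open. We solve the periodic molecular problem.

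Let $\tilde G$ be a $k$-periodic graph, where $0\le k\le 3$, and let $G$ be its quotient labelled graph, with $n$ vertices (see Section~\ref{sec:pre} for definitions). Let $G^\circ$ be the subgraph of $G$ induced by the vertices of degree at least two. Its edges are the \emph{hinges}. For a subgraph $C$ of $G$, put $c(C)=6$, $4$ or $3$ according as the rank of $C$ is $0$, $1$ or at least $2$. We call $G$ \emph{overbraced} if
\begin{equation}\label{eq:count}
5|F|>D(F):=\sum_{C}c(C)-c(G)\qquad\text{for every non-empty set $F$ of hinges},
\end{equation}
where $C$ runs over the components of $G^\circ-F$. The numbers $c(C)$ are those of the periodic body-bar count of Ross \cite{ross} and Tanigawa \cite{T2}.

For $F\subseteq E(G)$, let $\omega(F)$ be the number of components of $(V(F),F)$, and put
\[
\rho(F)=|V(F)|-\omega(F)+\rank F,\qquad \rho_0(F)=|V(F)|-\omega(F)+k,\qquad \nu=n+k-1.
\]
For $S\subseteq V(G)$, let $\bar S$ be its complement and let $E_S$ be the set of edges with at least one end in $S$. We call $S$ a \emph{mirror} if
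\begin{equation}\label{eq:mirror}
\rho(E_S)<\nu,\qquad \rho_0(E_{\bar S})<\nu,\qquad \rho(E_S)+\rho_0(E_{\bar S})\le \nu+2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $n+k\ge5$. A generic $L$-periodic molecular framework $(\tilde G^2,p)$ in $\R^3$ is $L$-periodically globally rigid if and only if
\begin{itemize}
\item[(a)] $G$ is connected and has rank $k$,
\item[(b)] $G$ is overbraced, and
\item[(c)] $G$ has no mirror.
\end{itemize}
These conditions can be tested in polynomial time.
\end{theorem}

There is no restriction on degrees or on short cycles. If $n+k\le4$, then global rigidity is the same as rigidity by \cite[Corollary 3.3]{kks}. The case $k=0$ contains the conjecture from \cite{cjw}.

For finite graphs, mirrors correspond to small vertex cuts of $G^2$. Periodicity creates a further obstruction. Let $k=3$, take a copy of $K_4$ with zero labels, and join two of its vertices to new vertices $x$ and $y$, respectively, each carrying three loops with independent labels. This graph satisfies (a) and (b), and the quotient of its square is 4-connected. Nevertheless $V(K_4)$ is a mirror: the $K_4$ can be reflected in a plane parallel to both bridges, while the orbits of $x$ and $y$ are only translated.

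We prove necessity in Section~\ref{sec:nec}, by a degree argument in the spirit of \cite{hend,ght}. In Section~\ref{sec:tet} we show that, under (a) and (b), a second realisation must reverse the orientation of some tetrahedron. This uses a version for bodies of Connelly's theorem on stresses of equivalent frameworks \cite{con05}, and the idea from \cite{kt} of looking at two adjacent bodies of degree two. In Section~\ref{sec:suff} we show that such a reversal would persist at every real configuration, and we exclude it at a rubber band configuration of the kind used in \cite{llw}. The proof needs no characterisation of local rigidity. Section~\ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:pre}

\subsection{Periodic graphs and molecular frameworks}

Let $\Gamma\cong\mathbb Z^k$, and let $L:\Gamma\to\R^3$ be a homomorphism whose image spans a $k$-dimensional subspace. As $L$ is fixed, we identify $\Gamma$ with $L(\Gamma)$ and use additive notation.

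A \emph{$k$-periodic graph} is a simple graph $\tilde G$ with a free action of $\Gamma$ which has finitely many vertex and edge orbits. Choose a representative of each vertex orbit. The \emph{quotient labelled graph} $G$ has these representatives as vertices, and it has an edge from $u$ to $v$ with label $\gamma$ for the orbit of each edge $\{u,v+\gamma\}$. Loops are allowed, and a loop contributes two to the degree. The \emph{rank} of a subgraph or edge set is the rank of the group generated by the total labels of its closed walks. If $C$ is a connected subgraph of $G$, then the stabiliser of any component of its preimage in $\tilde G$ has the same rank as $C$.

The vertices of $\tilde G$ are called \emph{atoms}, and those of degree at least two are \emph{inner}. We write $N[v]$ for the set consisting of an atom $v$ and its neighbours, and $N[B]=\bigcup_{v\in B}N[v]$.

A \emph{configuration} is a map $p:x\mapsto p_x$ from the atoms to $\R^3$ with $p_{x+\gamma}=p_x+\gamma$. The pair $(\tilde G^2,p)$ is an \emph{$L$-periodic molecular framework}. Let $K\subset\R$ be the field generated by the coordinates of $\Gamma$. As in \cite{kst}, $p$ is \emph{generic} if the $3n$ coordinates of the representatives are algebraically independent over $K$. Two configurations are \emph{equivalent} if they give the same distances within each set $N[v]$, and \emph{congruent} if they give the same distances between all atoms. The framework is \emph{$L$-periodically globally rigid} if every configuration equivalent to $p$ is congruent to $p$.

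Throughout Sections~\ref{sec:pre}--\ref{sec:suff} we assume that $n+k\ge5$. In particular $n\ge 2$. If (a) holds, then $G^\circ$ is non-empty, connected and of rank $k$, and every atom lies in $N[v]$ for some inner atom $v$.

\subsection{The space of differences}

For an atom $x=v+\gamma$ with $v\in V(G)$, put $\hat x=(e_v,\gamma)\in\R^{V(G)}\oplus\R\Gamma$. Let $\Lambda$ be the span of the \emph{differences} $\hat x-\hat y$. It has dimension $\nu$ and contains $\Lambda_0=\R\Gamma$. A configuration $p$ induces the linear map $\Lambda\to\R^3$ with $\hat x-\hat y\mapsto p_x-p_y$, which we also denote by $p$. The maps arising in this way are exactly those which restrict to the inclusion on $\Lambda_0$. Two configurations are congruent if and only if they have the same \emph{Gram form}
\[
\Phi_p(\lambda,\mu)=\langle p(\lambda),p(\mu)\rangle\qquad(\lambda,\mu\in\Lambda).
\]

Each edge of $G$ determines, up to sign, a \emph{bond vector} in $\Lambda$, namely the difference of the ends of any lift. Let $\Lambda(F)$ be the span of the bond vectors of $F\subseteq E(G)$. Projecting to $\R^{V(G)}$ shows that
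\[
\dim\Lambda(F)=\rho(F),\qquad \dim(\Lambda(F)+\Lambda_0)=\rho_0(F).
\]
Thus (a) says that the bond vectors span $\Lambda$. Under (a), the set $S$ is a mirror precisely when $\Lambda(E_S)$ and $\Lambda(E_{\bar S})+\Lambda_0$ are proper subspaces which meet in dimension at most two.

Call a subspace of $\Lambda$ \emph{rational} if it is spanned by integer combinations of differences. Intersections of rational subspaces are rational.

\begin{lemma}\label{lem:gp}
If $p$ is generic and $U\subseteq\Lambda$ is rational, then $\dim p(U)=\min\{3,\dim U\}$. In particular, three atoms which meet at least two orbits are not collinear, and four atoms which meet at least three orbits are not coplanar. If (a) holds and $v$ is inner, then $N[v]$ is not collinear.
\end{lemma}
\begin{proof}
Every configuration is injective on $U\cap\Lambda_0$, and its values on a complement of $U\cap\Lambda_0$ in $U$ can be chosen freely. So the stated dimension is attained by some configuration, and hence by every generic one. The second statement is a special case. For the third, note that $v$ has a neighbour in another orbit.
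\end{proof}

\subsection{Complex configurations, twists and wrenches}

We shall also use configurations in $\C^3$, with the bilinear extension of the inner product. Equivalence, congruence, genericity and $\Phi_p$ are defined as before, using squared distances. Configurations are real unless stated otherwise. An \emph{isometry} of $\C^3$ is a map $z\mapsto Az+t$ with $A\in O(3,\C)$, and it is \emph{proper} if $\det A=1$.

\begin{lemma}\label{lem:iso}
\begin{itemize}
\item[(i)] If $A,A'\in SO(3,\C)$ are distinct, then $\ker(A-A')$ is a line. Hence two proper isometries which agree at three non-collinear points are equal.
\item[(ii)] Let $(p_x)_{x\in X}$ be non-collinear points of $\R^3$, and let $(q_x)_{x\in X}$ be points of $\C^3$ with the same squared distances. Then some isometry $g$ satisfies $gp_x=q_x$ for all $x\in X$. If the $p_x$ span $\R^3$, then $g$ is unique. Otherwise $g$ can be chosen to be proper.
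\end{itemize}
\end{lemma}
\begin{proof}
(i) We may take $A'=I$. Then $1$ is an eigenvalue of $A$. If $A$ fixes a plane with normal $y$ pointwise, then $Az=z+a\langle z,y\rangle y$ for some $a\ne 0$. Orthogonality gives $a\langle y,y\rangle=-2$, so $\det A=-1$, a contradiction.

(ii) Apply Witt's theorem to a maximal affinely independent subfamily of the $p_x$. If it has three points, composing with a reflection makes $g$ proper. For any other $x$, the vector $g^{-1}q_x-p_x$ is isotropic and orthogonal to the affine span of the subfamily. The orthogonal complement of this span is zero or is spanned by a real vector, so $g^{-1}q_x=p_x$.
\end{proof}

A \emph{twist} is a vector field $m(z)=\Omega z+t$ with $\Omega$ skew-symmetric. It \emph{commutes} with a subgroup $\Gamma'\le\Gamma$ if $\Omega\gamma=0$ for all $\gamma\in\Gamma'$. These twists form a space of dimension $6$, $4$ or $3$ according as $\Gamma'$ has rank $0$, $1$ or at least $2$. The real ones form the Lie algebra of the group of proper isometries of $\R^3$ commuting with $\Gamma'$.

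A \emph{wrench} is a linear functional on twists. The \emph{force $\varphi$ at the point $z$} is the wrench $m\mapsto\langle\varphi,m(z)\rangle$. Given $p$, we write $[xy]$ for the force $p_y-p_x$ at $p_x$, which is also the force $p_y-p_x$ at $p_y$. The six wrenches $[xy]$ along the edges of a non-degenerate tetrahedron form a basis. Each of them vanishes on the infinitesimal rotations about five of the edges, and does not vanish on the rotation about the opposite edge.

\section{Necessary conditions}\label{sec:nec}

In this section $p$ is generic. Condition (a) is necessary by \cite[Lemma 3.1]{kst}: if it fails, then one component of $\tilde G$ can be translated or reflected, and the change extended periodically.

\begin{lemma}\label{lem:mirror}
If (a) holds and $G$ has a mirror, then $(\tilde G^2,p)$ is not $L$-periodically globally rigid.
\end{lemma}
\begin{proof}
Let $S$ be a mirror, $\Lambda_1=\Lambda(E_{\bar S})+\Lambda_0$ and $\Lambda_2=\Lambda(E_S)$. These proper subspaces have sum $\Lambda$, so each strictly contains $\Lambda_1\cap\Lambda_2$, which has dimension at most two. By Lemma~\ref{lem:gp}, there is a unit vector $y$ which is orthogonal to $p(\Lambda_1\cap\Lambda_2)$ but to neither $p(\Lambda_1)$ nor $p(\Lambda_2)$. Let $R$ be the reflection in $y^\perp$, and define $q=p$ on $\Lambda_1$ and $q=Rp$ on $\Lambda_2$. This is a configuration. It is equivalent to $p$, because the differences of each $N[v]$ all lie in $\Lambda_1$ or all lie in $\Lambda_2$. For $\lambda_i\in\Lambda_i$ we have
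\[
\Phi_p(\lambda_1,\lambda_2)-\Phi_q(\lambda_1,\lambda_2)=2\langle p(\lambda_1),y\rangle\langle p(\lambda_2),y\rangle,
\]
so $q$ is not congruent to $p$.
\end{proof}

\begin{lemma}\label{lem:count}
If (a) holds and $G$ is not overbraced, then $(\tilde G^2,p)$ is not $L$-periodically globally rigid.
\end{lemma}
\begin{proof}
Let $F$ be a smallest non-empty set of hinges with $5|F|\le D(F)$. Let $G_F$ be the graph with edge set $F$ whose vertices are the components of $G^\circ-F$. Removing a loop of $G_F$ from $F$ lowers $D$ by at most $3$, and removing two parallel edges lowers it by at most $9$. In either case the remaining set $F'$ has $5|F'|<D(F')$. It is non-empty since $D(\emptyset)=0$, contradicting minimality. So $G_F$ is simple and connected, with at least two vertices. Some component $C_0$ has rank at most one, as otherwise $D(F)\le3|V(G_F)|-3\le 3|F|$.

For each component $C$ choose a component $\tilde C$ of its preimage, and let $Z_C$ be the group of proper isometries of $\R^3$ which commute with the stabiliser of $\tilde C$. Put $M=\prod_C Z_C$. A point $g\in M$ assigns to each inner atom $v\in\tilde C+\gamma$ the isometry $g_v(z)=g_C(z-\gamma)+\gamma$. The group $Z$ of proper isometries commuting with $\Gamma$ acts on $M$ by left multiplication, and $M/Z$ is a manifold of dimension $D(F)$.

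For each $e\in F$ choose a lift $uv$, with $u\in\tilde C_0$ if $e$ is incident with $C_0$. Let $\xi_e\in\R^3\times S^2$ consist of the point $p_u$ and the direction of $p_v-p_u$. Define
\[
\Psi:M/Z\to(\R^3\times S^2)^F,\qquad \Psi(g)=(g_v^{-1}g_u\,\xi_e)_{e\in F}.
\]
If $\Psi(g)=\Psi(1)$, then the isometries of adjacent inner atoms agree at both atoms. So $q_x=g_vp_x$ for $x\in N[v]$ defines a configuration equivalent to $p$.

Suppose first that $d\Psi$ has a non-zero kernel vector at $1$. It gives twists $m_v$, and the velocities $m_v(p_x)$ for $x\in N[v]$ form a periodic infinitesimal motion of $(\tilde G^2,p)$. If this motion preserved all distances to first order, then it would come from a single twist $m$ commuting with $\Gamma$, since $p$ spans $\R^3$. As no $N[v]$ with $v$ inner is collinear, all $m_v$ would equal $m$, and the kernel vector would be zero in $M/Z$. So some distance changes to first order. The edge length map has constant rank near the generic point $p$, so the motion is tangent to a curve of equivalent configurations, and we are done.

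We may therefore assume that $D(F)=5|F|$ and that $d\Psi$ is invertible at $1$. The map $\Psi$ is proper. Indeed, we can normalise the translation part of $g_{C_0}$ to zero, and then a bound on $\Psi(g)$ bounds all other translation parts, because $G_F$ is connected. The same holds uniformly when the $\xi_e$ vary in a compact set. Move the $\xi_e$ with $e$ incident to $C_0$ continuously to a common pair $\xi$, whose direction is parallel to the stabiliser of $\tilde C_0$. The rotations fixing $\xi$ lie in $Z_{C_0}$, and the resulting map is invariant under right multiplication of $g_{C_0}$ by these rotations. Since there is a second component, this map is singular at every point of $M/Z$. Hence $\Psi$ has degree $0$ modulo $2$, and there is a point $g\ne1$ of $M/Z$ with $\Psi(g)=\Psi(1)$.

Let $q$ be the corresponding configuration. We are done unless $q=hp$ for an isometry $h$, which then commutes with $\Gamma$. If $h$ were proper, then all $g_v$ would equal $h$, so $g=1$ in $M/Z$. Thus $h$ is improper, and every set $N[\tilde C]$ is planar in $p$. We apply Lemma~\ref{lem:gp}. If $C$ has degree at least two in $G_F$, then $N[\tilde C]$ meets three orbits, so $C$ is a single vertex of degree two. If $C$ has degree one in $G_F$, then it has positive rank, since otherwise rotating it about its hinge would give a kernel vector of $d\Psi$. So in this case $C$ is a single vertex with loops of rank one and one further edge. Therefore $G$ is a cycle, or a path with loops at its two ends.

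For a path, $5|F|=D(F)$ reads $n=c(G)-1$ with $k\in\{1,2\}$. This gives $n+k=4$, which is excluded. For a cycle it reads $n=c(G)$, so $(n,k)=(6,0)$ or $(4,1)$. In the first case the square is the octahedron, which is minimally rigid and so not globally rigid by Hendrickson's theorem \cite{hend}.

In the second case the bond vectors $d_1,\dots,d_4$, oriented around the cycle, form a basis of $\Lambda$, and their sum $\gamma$ spans $\Lambda_0$. Obtain $\Phi^t$ from $\Phi_p$ by adding $t$ to the entry for $d_1,d_3$ and subtracting $t$ from the entry for $d_2,d_4$. This changes neither the edge lengths of the square nor the length of $\gamma$. The kernel of $\Phi_p$ is spanned by a vector $\sum z_id_i$, and $z_1z_3\ne z_2z_4$ by genericity. So $\Phi^t$ is positive definite for small $t$ of one sign. Increase $|t|$ until $\Phi^t$ is singular again. It is then positive semidefinite of rank at most three, so it is the Gram form of a configuration equivalent but not congruent to $p$.
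\end{proof}

\section{Overbracing forces a reversed tetrahedron}\label{sec:tet}

A \emph{tetrahedron} $T$ is an ordered quadruple of atoms whose differences span a 3-dimensional subspace of $\Lambda$. Let $\vol_q(T)$ be the determinant of its three edge vectors at the first atom in the configuration $q$. Suppose that $p$ is generic and that $q$ gives the same six squared distances on $T$ as $p$. Then $\vol_q(T)=\pm\vol_p(T)\neq0$, and we say that $q$ \emph{keeps} or \emph{reverses} $T$ according to the sign.

\begin{proposition}\label{prop:tet}
Suppose that (a) and (b) hold. Let $p$ be generic, and let $q$ be a complex configuration equivalent to $p$. If $q$ reverses no tetrahedron, then $q$ is congruent to $p$.
\end{proposition}

We fix such $p$ and $q$ until the end of the proof. By Lemmas~\ref{lem:gp} and~\ref{lem:iso}, for each inner atom $v$ there is a unique proper isometry $g_v$ with $q_x=g_vp_x$ for all $x\in N[v]$. Let $A_v$ be its linear part. By uniqueness, $g_{v+\gamma}$ is the conjugate of $g_v$ by the translation $\gamma$.

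A \emph{body} is a maximal set $B$ of inner atoms with the same isometry $g_B$. The group $\Gamma$ permutes the bodies, and $g_B$ commutes with the stabiliser $\Gamma_B$. Let $c(B)$ be the dimension of the space of twists commuting with $\Gamma_B$. We use the following two facts repeatedly.
\begin{itemize}
\item[(B1)] If $x$ and $x+\gamma$ lie in $N[B]$, then $\gamma\in\Gamma_B$. Indeed, the linear part of $g_B$ fixes $\gamma$.
\item[(B2)] The isometries of two distinct bodies do not agree at three non-collinear points.
\end{itemize}

Let $F_0$ be the set of hinges whose lifts join distinct bodies. If $F_0$ is empty, then $g_v$ is constant on a component of the preimage of $G^\circ$. It commutes with a subgroup of rank $k$, and hence with $\Gamma$. So all $g_v$ are equal and $q$ is congruent to $p$. We assume that $F_0\ne\emptyset$ and derive a contradiction.

\subsection{Equilibrium loads}

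For non-empty $F\subseteq F_0$, let $\vec F$ be the set of ordered pairs $(u,v)$ such that $uv$ is a lift of an edge of $F$. A \emph{load} is a $\Gamma$-invariant family of vectors $f_{uv}\in\C^3$, indexed by $\vec F$. It defines wrenches
\[
w_{uv}(m)=\langle f_{uv},m(p_v)\rangle-\langle f_{vu},m(p_u)\rangle ,\qquad w_{vu}=-w_{uv}.
\]
The possible values of $w_{uv}$ form the 5-dimensional space of wrenches which vanish on the rotation about the line $p_up_v$. The wrench $w_{uv}$ determines $f_{uv}$ modulo $p_v-p_u$.

The load is \emph{in equilibrium} if, for every body $B$ and every twist $m$ commuting with $\Gamma_B$,
\begin{equation}\label{eq:equil}
\sum w_{uv}(m)=0,
\end{equation}
where the sum is over representatives of the $\Gamma_B$-orbits of pairs $(u,v)\in\vec F$ with $u\in B$. Let $\deg B$ be the number of these orbits, and let $W(F)$ be the space of the families $(w_{uv})$ which come from equilibrium loads.

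Each orbit of bodies incident with $F$ gives $c(B)$ equations. If $m$ commutes with $\Gamma$, then the sum of the equations \eqref{eq:equil} over these orbits vanishes identically. Therefore
\begin{equation}\label{eq:dim}
\dim W(F)\ge 5|F|-\sum_Bc(B)+c(G)=c(G)+\sum_B\Big(\frac52\deg B-c(B)\Big),
\end{equation}
where $B$ runs over the orbits of bodies incident with $F$. Each orbit of bodies contains the preimage of a component $C$ of $G^\circ-F_0$, and $c(B)\le c(C)$. So \eqref{eq:count} for $F_0$ gives $W(F_0)\ne0$. This is our only use of (b).

The next lemma adapts Connelly's theorem \cite{con05} to our setting.

\begin{lemma}\label{lem:transport}
Every equilibrium load on $F$ satisfies, for each inner atom $v$,
\begin{equation}\label{eq:star}
\sum_{u:\,(u,v)\in\vec F}(A_u-A_v)f_{uv}=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $f'$ be a load which is in equilibrium at $q$, meaning that \eqref{eq:equil} holds with $q$ in place of $p$. Choose any $\Gamma$-invariant vectors $\delta_x\in\C^3$. As $p$ is generic, there is a derivation $\partial$ of the field $\C$ which vanishes on $K$ and has $\partial p_x=\delta_x$. Differentiating $q_x=g_up_x$ gives
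\[
\partial q_x=A_u\delta_x+m_u(q_x)\qquad(x\in N[u]),
\]
where $m_u=(\partial g_u)g_u^{-1}$ is a twist depending only on the body of $u$. Since $\partial$ vanishes on $\Gamma$, the twist $m_{u+\gamma}$ is the translate of $m_u$. In particular, $m_u$ commutes with the stabiliser of the body of $u$.

For $(u,v)\in\vec F$, the two expressions for $\partial q_v$ give
\[
(A_u-A_v)\delta_v+m_u(q_v)-m_v(q_v)=0.
\]
Take the inner product with $f'_{uv}$ and sum over the $\Gamma$-orbits in $\vec F$. Grouped by bodies, the terms containing twists cancel by equilibrium at $q$. Since the $\delta_v$ are arbitrary, we obtain
\begin{equation}\label{eq:star2}
\sum_u A_u^{-1}f'_{uv}=A_v^{-1}\sum_u f'_{uv}\qquad\text{for each }v.
\end{equation}

Put $f_{uv}=A_u^{-1}f'_{uv}$. By \eqref{eq:star2}, $f$ satisfies \eqref{eq:star}. The forces which $f'$ exerts on a body $B$ are $f'_{uv}$ at $q_v$ and $-\sum_xf'_{xu}$ at $q_u$, for $u\in B$. By \eqref{eq:star2}, the isometry $g_B^{-1}$ carries them to the forces which $f$ exerts on $B$ at $p$. As $g_B$ commutes with $\Gamma_B$, the load $f$ is in equilibrium at $p$.

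So $f'\mapsto f$ is an injective linear map from the equilibrium loads at $q$ to those at $p$. The equations \eqref{eq:equil} depend polynomially on the configuration, with coefficients in $K$, so their rank is largest at the generic point $p$. Hence the map is onto.
\end{proof}

\subsection{A minimal equilibrium load}

Choose $F\subseteq F_0$ minimal with $W(F)\ne0$, and put $s=\dim W(F)$. By minimality, $w\mapsto w_{uv}$ is injective on $W(F)$ for each $(u,v)\in\vec F$. In particular $s\le5$. From now on we consider only bodies incident with $F$, and $w$ denotes an element of $W(F)$. Note that $g_u$ and $g_v$ agree at $p_u$ and $p_v$ for $(u,v)\in\vec F$, so $\ker(A_u-A_v)$ is spanned by $p_v-p_u$.

\begin{lemma}\label{lem:one}
If $(u,v)$ is the only pair in $\vec F$ with second entry $v$, then $w_{uv}$ is a force at $p_u$, and $s\le3$. Every body has degree at least two.
\end{lemma}
\begin{proof}
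By \eqref{eq:star}, $f_{uv}$ is parallel to $p_v-p_u$, so its point of application can be moved to $p_u$. This proves the first statement. If the body of $v$ had degree one, then \eqref{eq:equil} for the constant twists would show that the force $w_{uv}$ is zero, contradicting injectivity.
\end{proof}

A \emph{link} is a body $X$ of degree two with trivial stabiliser. Let $(x,a)$ and $(x',a')$ be the two pairs in $\vec F$ with $x,x'\in X$. Then $w_{xa}=-w_{x'a'}$ by \eqref{eq:equil}. By (B1), the atoms of $N[X]$ lie in distinct orbits, so no three of them are collinear. Moreover $a\ne a'$, since otherwise $g_X$ and $g_a$ would agree at the three atoms $x,x',a$.

\begin{lemma}\label{lem:link}
Let $X$ be a link, with the above notation.
\begin{itemize}
\item[(i)] If $x\ne x'$, then $w_{xa}$ is a multiple of $[aa']$.
\item[(ii)] If $x=x'$, then $w_{xa}$ is the sum of a multiple of $[aa']$ and a uniquely determined force $\varphi$ at $p_x$, and $A_a\varphi=A_{a'}\varphi$.
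\end{itemize}
In both cases $s\le2$.
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:one}, $w_{xa}$ is both a force at $p_a$ and a force at $p_{a'}$. Hence it is a multiple of $[aa']$, and $s=1$.

(ii) The wrenches vanishing on the rotations about $p_xp_a$ and $p_xp_{a'}$ form a 4-dimensional space. It is the direct sum of the forces at $p_x$ and the multiples of $[aa']$, which gives the decomposition. Since $w_{ax}=-w_{xa}$ and $w_{a'x}=w_{xa}$, we have $f_{ax}\equiv-\varphi$ modulo $p_a-p_x$ and $f_{a'x}\equiv\varphi$ modulo $p_{a'}-p_x$. So \eqref{eq:star} at $x$ reads $(A_{a'}-A_a)\varphi=0$.

The isometries $g_a$ and $g_{a'}$ agree at $p_x$. If $A_a=A_{a'}$, then they are equal, and they agree with $g_X$ at $a,x,a'$, contrary to (B2). So $\varphi$ lies on a fixed line by Lemma~\ref{lem:iso}, and $s\le2$.
\end{proof}

\begin{lemma}\label{lem:adjacent}
No pair in $\vec F$ joins two links.
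\end{lemma}
\begin{proof}
Suppose that $(u,v)\in\vec F$, where $u$ and $v$ lie in links $X$ and $Y$. Let $(x,a)$ be the other pair leaving $X$, and let $(y,b)$ be the other pair leaving $Y$. Then $a,u,v\in N[X]$ and $u,v,b\in N[Y]$. By (B2) we have $a\ne b$, so $T=(a,u,v,b)$ is a tetrahedron by Lemma~\ref{lem:gp}.

Five of the squared distances of $T$ are the same in $p$ and $q$. It suffices to show that this also holds for $a$ and $b$. For then $q$ keeps $T$, since it reverses no tetrahedron. The proper isometry carrying $T$ from $p$ to $q$ agrees with each of $g_X$ and $g_Y$ at three non-collinear points, so $g_X=g_Y$, a contradiction.

Take $w\ne0$. By Lemma~\ref{lem:link}(i), $w_{uv}$ is a non-zero multiple of $[av]$ if $x\ne u$, and of $[ub]$ if $y\ne v$. These cannot both happen, so by symmetry we may assume that $y=v$. If also $x=u$, then $w_{uv}$ vanishes on the rotations about the edges $au$, $uv$ and $vb$ of $T$. In either case
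\[
w_{uv}=\alpha[av]+\beta[uv]+\lambda[ub],
\]
where $\beta=\lambda=0$ if $x\ne u$. Lemma~\ref{lem:link}(ii) for $Y$ gives
\[
A_u\varphi=A_b\varphi,\qquad\text{where }\varphi=\alpha(p_v-p_a)+\beta(p_v-p_u).
\]
As $a,u,v\in N[X]$, we have $A_u\varphi=\alpha(q_v-q_a)+\beta(q_v-q_u)$. Take the inner product with $q_b-q_v=A_b(p_b-p_v)$. The terms containing $\beta$ cancel because $u,v,b\in N[Y]$, and we obtain
\[
\alpha\langle q_v-q_a,q_b-q_v\rangle=\alpha\langle p_v-p_a,p_b-p_v\rangle .
\]
If $\alpha\ne0$, then the squared distance between $a$ and $b$ is preserved, as required.

If $\alpha=0$, then $x=u$, and the same argument at $u$ applies provided that $\lambda\ne0$. Finally, if $\alpha=\lambda=0$, then $\beta\ne0$ and $A_b(p_v-p_u)=q_v-q_u$. So $g_b$ agrees with $g_Y$ at $u,v,b$, contrary to (B2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tet}]
Each orbit of links contributes $-1$ to the last sum in \eqref{eq:dim}. By Lemma~\ref{lem:adjacent}, the number of these orbits is at most half the sum of the degrees of the other orbits of bodies. By Lemma~\ref{lem:one}, a body which is not a link has $\deg B\ge3$, or has $\deg B=2$ and $c(B)\le4$. Hence
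\[
s\ge3+\sum_{B\text{ not a link}}\big(2\deg B-c(B)\big)\ge3 .
\]
By Lemma~\ref{lem:link} there are therefore no links.

Now every term of the last sum in \eqref{eq:dim} is at least $1$, so $s\in\{4,5\}$ and the sum is at most $2$. It follows that there are at most two orbits of bodies, each of degree at most three. Since $s\ge4$, Lemma~\ref{lem:one} shows that every atom incident with a lift of $F$ is incident with at least two. So each orbit of bodies contains only one orbit of such atoms, and $|V(F)|\le2$.

By (B1), $F$ contains no loop. Hence $\vec F$ contains pairs $(u,v)$ and $(u,v+\gamma)$ with $\gamma\ne0$. Both $u$ and $u-\gamma$ are adjacent to $v$, so $v+\gamma$ lies in the body of $v$ by (B1). Thus $g_u$ and $g_v$ agree at the non-collinear atoms $u$, $v$ and $v+\gamma$. This contradicts (B2).
\end{proof}

\begin{corollary}\label{cor:two}
Suppose that (a) and (b) hold and that $p$ is generic. If a complex configuration $q$ is equivalent but not congruent to $p$, then $q$ keeps some tetrahedron and reverses another.
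\end{corollary}
\begin{proof}
Proposition~\ref{prop:tet} gives a reversed tetrahedron. If $k=3$, then any tetrahedron inside one orbit is kept. If $k\le2$, let $R$ be a reflection whose plane contains $\Gamma$. By Proposition~\ref{prop:tet}, the configuration $Rq$ reverses some tetrahedron, and $q$ keeps it.
\end{proof}

\section{Overbraced graphs without mirrors are globally rigid}\label{sec:suff}

We first construct a special configuration. Let $T_0=\{x,x+\gamma_1,\dots,x+\gamma_k\}$, where $x$ is an atom and the $\gamma_i$ form a basis of $\Gamma$. Given a tetrahedron $T_1$, let $\mathcal E(T_1)\subset\Lambda$ be the set of differences of two atoms which lie together in $T_0$, in $T_1$, or in some $N[v]$. This set is finite, and it spans $\Lambda$ if (a) holds.

The next lemma combines the rubber band method of Linial, Lov\'asz and Wigderson \cite{llw} with Connelly's energy argument \cite{con82}; see \cite{alf} for a related result on finite graphs. The role of Menger's theorem is taken by Tutte's linking theorem, which we derive in the form needed from Edmonds' matroid intersection theorem (see \cite{oxley} for both).

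\begin{lemma}\label{lem:rubber}
Suppose that (a) and (c) hold, and let $T_1,T_2$ be tetrahedra. There is a real configuration $p^*$ with $\vol_{p^*}(T_1)\vol_{p^*}(T_2)\ne0$ such that $\Phi_{p^*}$ is the only positive semidefinite form $\Phi$ on $\Lambda$ with $\Phi(e,e)=\|p^*(e)\|^2$ for all $e\in\mathcal E(T_1)$.
\end{lemma}
\begin{proof}
Write $\mathcal E=\mathcal E(T_1)$, and let $U_i$ be the span of the differences of $T_i$. Let $U$ be either $U_2$ or $\Lambda_0$, and put $j=\dim U\le3$. We claim that some $\nu-3$ elements of $\mathcal E$ are independent both modulo $U_1$ and modulo $U$.

Suppose not. By the matroid intersection theorem, there is a partition $\mathcal E=\mathcal E_1\cup\mathcal E_2$ such that $\Lambda_1=U_1+\spn\mathcal E_1$ and $\Lambda_2=U+\spn\mathcal E_2$ satisfy
\[
(\dim\Lambda_1-3)+(\dim\Lambda_2-j)<\nu-3 .
\]
Since $\Lambda_1+\Lambda_2=\Lambda$, this says that $\dim(\Lambda_1\cap\Lambda_2)<j$. Both subspaces have dimension at least $j$, so both are proper. When the edges of a complete graph are coloured with two colours, one colour class is connected and spanning. Hence the differences of $T_0$, and likewise those of each $N[v]$, all lie in $\Lambda_1$ or all lie in $\Lambda_2$. Name the two subspaces $\Lambda'$ and $\Lambda''$ so that $\Lambda_0\subseteq\Lambda'$, and let $S$ be the set of vertices $v$ for which the differences of $N[v]$ lie in $\Lambda''$. Then $\Lambda(E_S)\subseteq\Lambda''$ and $\Lambda(E_{\bar S})+\Lambda_0\subseteq\Lambda'$. So $S$ is a mirror, contrary to (c). This proves the claim.

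For weights $\mu\in\R^{\mathcal E}$, define a symmetric form on the dual space $\Lambda^*$ by
\[
Q(f,f')=\sum_{e\in\mathcal E}\mu_ef(e)f'(e).
\]
Consider the pairing which $Q$ induces between the annihilators $U_1^\perp$ and $U^\perp$. It has the largest possible rank, $\nu-3$, when $\mu$ is the indicator vector of the set in the claim. So we can fix positive weights for which it has this rank for both choices of $U$.

Now $Q$ is positive definite. Let $\mathcal H$ be the $Q$-orthogonal complement of $U_1^\perp$. It has dimension three and restricts isomorphically to $U_1^*$. By the rank condition, $\dim(\mathcal H\cap U^\perp)=(\nu-j)-(\nu-3)=3-j$, so $\mathcal H$ restricts onto $U^*$. A basis of $\mathcal H$ therefore gives a map $p^*:\Lambda\to\R^3$ which is injective on each of $U_1$, $U_2$ and $\Lambda_0$. After a change of basis it is the inclusion on $\Lambda_0$. So it is a configuration in which $T_1$ and $T_2$ have non-zero volume.

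Let $\Phi$ be as in the statement. It is the Gram form of a linear map $r:\Lambda\to\R^\nu$. Regard $\R^3$ as a subspace of $\R^\nu$. As $\mathcal E$ contains all differences of $T_1$, we may apply an orthogonal map so that $r=p^*$ on $U_1$. The coordinates of $r-p^*$ then lie in $U_1^\perp$, and those of $p^*$ lie in $\mathcal H$. Hence
\[
\sum_e\mu_e\|r(e)\|^2=\sum_e\mu_e\|p^*(e)\|^2+\sum_e\mu_e\|(r-p^*)(e)\|^2 .
\]
The first two sums are equal by assumption. So $r=p^*$ on the spanning set $\mathcal E$, and $\Phi=\Phi_{p^*}$.
\end{proof}

To use Lemma~\ref{lem:rubber}, we must pass from a second realisation at one generic configuration to a real second realisation at all of them. We do this by choosing the second realisation to share as many invariants with $p$ as possible.

\begin{proposition}\label{prop:suff}
Suppose that (a), (b) and (c) hold and that $p$ is generic. Then every complex configuration equivalent to $p$ is congruent to $p$.
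\end{proposition}
\begin{proof}
By an \emph{invariant} we mean a squared distance between two atoms, or a product of the volumes of two tetrahedra. Invariants are polynomials of degree at most six in the $3n$ coordinates, with coefficients in $K$. So they span a finite-dimensional space over $K$. For a complex configuration $q$, let $J(q)$ be the span of the invariants which take the same value at $p$ and $q$.

Suppose that the proposition fails. Among the complex configurations equivalent but not congruent to $p$, choose $q$ so that $J=J(q)$ has the largest dimension. By Corollary~\ref{cor:two}, $q$ keeps a tetrahedron $T_1$ and reverses a tetrahedron $T_2$. Put $\Delta=\vol(T_1)\vol(T_2)$. Then $\Delta(q)=-\Delta(p)\ne0$, so $\Delta\notin J$. Note that $\Delta$ is the determinant of the matrix of inner products between the edge vectors of $T_1$ and those of $T_2$. We may thus speak of $\Delta(\Phi)$ for any symmetric form $\Phi$ on $\Lambda$.

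Let $y_1,\dots,y_t$ be a basis of $J$, and write
\[
y=(y_1,\dots,y_t,\Delta),\qquad y^-=(y_1,\dots,y_t,-\Delta).
\]
A complex configuration $q'$ with $y(q')=y(p)$ is equivalent to $p$, and $J(q')$ strictly contains $J$. By the choice of $q$, it is congruent to $p$. The automorphisms of $\C$ over $K$ act transitively on the generic complex configurations, so we obtain the following.
\begin{equation}\label{eq:unique}
\text{If $q'$ is generic and $y(q'')=y(q')$, then $\Phi_{q''}=\Phi_{q'}$.}
\end{equation}

Let $\mathfrak p$ be the ideal of polynomial relations over $K$ among the entries of $y$. If $P\in\mathfrak p$, then $P(y^-(p))=P(y(q))=0$. As $p$ is generic, $P(y^-)$ vanishes identically. So $\mathfrak p$ is invariant under changing the sign of the last variable.

Now let $p'$ be any generic real configuration. The ideal of relations of $y(p')$ is $\mathfrak p$, so the field $K(y(p'))$ has an automorphism over $K$ sending $y(p')$ to $y^-(p')$. Extend it to an automorphism $\sigma$ of $\C$, and put $q'=\sigma(p')$. This is a generic complex configuration with $y(q')=y^-(p')$.

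Since $y^-(p')$ is real and $K\subset\R$, the complex conjugate of $q'$ has the same value of $y$ as $q'$. By \eqref{eq:unique}, the form $\Phi_{q'}$ is real. It has rank at most three. It agrees with $\Phi_{p'}$ on the differences of $T_1$, because $J$ contains the squared distances of $T_1$. So it is positive definite on a 3-dimensional subspace, and hence positive semidefinite. We have shown that, for every generic real $p'$, there is a positive semidefinite form $\Phi$ with
\begin{equation}\label{eq:flip}
\Phi(e,e)=\|p'(e)\|^2\quad\text{for all }e\in\mathcal E(T_1),\qquad \Delta(\Phi)=-\Delta(p').
\end{equation}

Let $p'$ tend to the configuration $p^*$ of Lemma~\ref{lem:rubber} through generic real configurations. The forms $\Phi$ stay bounded, since they are positive semidefinite and $\mathcal E(T_1)$ spans $\Lambda$. A subsequence converges to a positive semidefinite form satisfying \eqref{eq:flip} for $p^*$. By Lemma~\ref{lem:rubber} this form is $\Phi_{p^*}$. So $\Delta(p^*)=-\Delta(p^*)$, although $\Delta(p^*)\ne0$.
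\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in Section~\ref{sec:nec}, and sufficiency is Proposition~\ref{prop:suff}. It remains to test the conditions. Condition (a), and the functions $D$, $\rho$ and $\rho_0$, can be evaluated by linear algebra on the labels.

Consider the periodic assignments of twists to the inner atoms. Those which agree across the lifts of all hinges outside $F$ form a space of dimension $D(F)+c(G)$. The codimension of an intersection of subspaces is a submodular function, so $5|F|-D(F)$ is submodular. Minimising it over the sets containing a given hinge, for each hinge in turn, decides (b) in polynomial time \cite{gls}.

If $S$ is a mirror, then the bond vectors of the edges between $S$ and $\bar S$ lie in $\Lambda(E_S)\cap(\Lambda(E_{\bar S})+\Lambda_0)$. So they lie in the span of at most two bond vectors. Deleting all edges whose bond vectors lie in such a span leaves at most three components of $G$, and $S$ is a union of these. Hence only $O(|E(G)|^2)$ sets need to be tested for (c).
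\end{proof}

\section{Body-hinge frameworks and subdivided nets}\label{sec:app}

Let $H$ be a labelled multi-graph with at least one edge, in which loops have non-zero labels, and let $\tilde H$ be its covering. Give each vertex of $\tilde H$ four points of its own and give each edge two points. The \emph{body} of a vertex consists of its own points and those of the incident edges. Joining all pairs of points within each body gives a periodic graph, whose $L$-periodic realisations are the \emph{$L$-periodic body-hinge frameworks} of $H$. The following result extends Theorem~\ref{thm:jkt} to the periodic setting.

\begin{theorem}\label{thm:bh}
A generic $L$-periodic body-hinge framework of $H$ in $\R^3$ is $L$-periodically globally rigid if and only if
\begin{itemize}
\item $H$ is connected and has rank $k$;
\item $5|F|>\sum_Cc(C)-c(H)$ for every non-empty $F\subseteq E(H)$, where $C$ runs over the components of $H-F$;
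\item no connected induced subgraph of rank at most one is joined to the rest of $H$ by exactly one edge; and
\item no connected induced subgraph of rank zero is joined to the rest of $H$ by exactly two edges, both of which are bridges.
\end{itemize}
\end{theorem}
\begin{proof}
Form $G$ by replacing each vertex $v$ of $H$ with a complete graph $K_v$ with zero labels on $4+\deg v$ vertices, and attaching each end of an edge of $H$ to its own vertex of $K_v$. The bodies are the sets $N[\tilde K_v]$, where $\tilde K_v$ is a lift of $K_v$. Every point of such a set is joined in $\tilde G^2$ to the four own points of the body, which span $\R^3$. So the body-hinge framework and the molecular framework have the same equivalent configurations.

The first condition is (a), and the second is \eqref{eq:count} for subsets of $E(H)$. This is enough for the sufficiency proof, which uses \eqref{eq:count} only for the set $F_0$ of Section~\ref{sec:tet}. Indeed, by (B2), $F_0$ contains no edge of any $K_v$.

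It remains to describe the mirrors of $G$, assuming (a). The edges leaving a mirror have bond vectors spanning at most two dimensions. So a mirror splits no $K_v$, and it corresponds to a set $S\subseteq V(H)$ left by $\delta\in\{1,2\}$ edges. For any such set, the strict inequalities in \eqref{eq:mirror} hold because of the own points on both sides. If $H[S]$ and $H[\bar S]$ have $\omega_1$ and $\omega_2$ components, then
\[
\rho(E_S)+\rho_0(E_{\bar S})-\nu=2\delta+1-\omega_1-\omega_2+\rank H[S].
\]
For $\delta=1$ this is at most two if and only if $H[S]$ has rank at most one. For $\delta=2$ it is at most two if and only if $H[S]$ has rank zero and $\omega_1+\omega_2=3$, that is, both edges are bridges. If $\omega_1=2$, then each component of $H[S]$ is already a mirror with $\delta=1$. So (c) is equivalent to the last two conditions.
\end{proof}

In silicates and zeolites, the bond graph is obtained from a net of silicon atoms by placing an oxygen atom on each edge. For graphs of this shape there is a simple sufficient condition.

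\begin{corollary}\label{cor:sub}
Let $H$ be a 3-edge-connected labelled graph of rank $k$ with at least two vertices, and let $G$ be obtained by subdividing every edge of $H$ once. Then every generic $L$-periodic molecular framework of $G$ is $L$-periodically globally rigid.
\end{corollary}
\begin{proof}
We have $n\ge5$, and (a) holds. Let $F\subseteq E(G)$ be non-empty, and let $F'$ be the set of edges of $H$ with at least one half in $F$. Suppose that $i$ of them have both halves in $F$, and that $H-F'$ has $r$ components. Then
\[
5|F|-6i=5|F'|-i\ge4|F'|,\qquad D(F)-6i\le6r-3.
\]
If $r\ge2$, then $4|F'|\ge6r$ by 3-edge-connectivity. If $r=1$, then $4|F'|\ge4$. So (b) holds.

If both $S$ and $\bar S$ contain vertices of $H$, then three edges at different subdividing vertices join $S$ to $\bar S$, and their bond vectors are independent. Otherwise $E_S$ or $E_{\bar S}$ is all of $E(G)$. In neither case is $S$ a mirror.
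\end{proof}

Finally, let $k=0$. By the tree packing theorem of Tutte and Nash-Williams, (b) says that $5G^\circ$ contains six edge-disjoint spanning trees after the deletion of any edge. A mirror gives a vertical separation of order at most three in the cycle matroid of $G^2$, and no such separation exists if $G^2$ is 4-connected \cite[Section 8.6]{oxley}. Since 4-connectivity is necessary for global rigidity \cite{hend}, we may replace (a) and (c) by the 4-connectivity of $G^2$. This is the form conjectured in \cite{cjw}.

\section{Conclusion and further comments}

Theorem~\ref{thm:main} shows that the generic global rigidity of a periodic molecular framework depends only on its labelled graph, and not on the lattice representation. By Proposition~\ref{prop:suff}, it makes no difference whether the competing realisations are real or complex.

The goal stated in \cite{kks} also covers finite molecular frameworks with point group symmetry, and we have not settled that case. Our proof uses translational symmetry in two essential places. In Section~\ref{sec:tet}, the bound $c(G)\ge3$ lets us stop once adjacent links have been excluded. Most point groups commute with fewer than three independent twists, and for them one would also have to treat subdivisions of cubic graphs. In Section~\ref{sec:suff}, each bond is represented by a single vector of $\Lambda$, which is what makes matroid intersection applicable. We also leave open the case of a flexible lattice, where the additional degrees of freedom weaken the count \eqref{eq:dim} in a similar way.

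\end{document}
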